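\documentclass[aps,pre,twocolumn,amsmath,amssymb,amsfonts]{revtex4}
\usepackage{bm}

\begin{document}

\title{Many-point distribution of particles and bubbles at small Stokes number beyond log-normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly inertial particles in an incompressible random flow gather on a multifractal whose density is log-normal to the leading order in the Stokes number $St$. We find the law that replaces log-normality. The $N$-point correlation function is the product of the pair functions times a power of the diameter of each group of $k\geq 3$ points, with an exponent of order $St^k$. The relative error is $O[(N\,St)^3]$ for all configurations, however close the points, and for all $N$ up to a constant times $1/St$. We derive the cubic correction to the fractal dimensions, which has opposite signs for heavy particles and bubbles, and a relation between the dimensions with no free parameters. The results are proved for bounded, homogeneous, isotropic renewing flows with a finite correlation length and otherwise arbitrary statistics.
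\end{abstract}
\maketitle

The clustering of inertial particles in turbulent and random flows has been studied for four decades \cite{Maxey,BFF,FFS,review,Bec,GM,BGM}. Inertia makes the motion of the particles compressible even when that of the fluid is not, and over long times the particles gather on a multifractal. At small Stokes number the fullest description of this set is due to Fouxon \cite{F1,F2}. Truncating a cumulant expansion at the second order, he found that the density is log-normal. Its $N$-point correlation function is then the product of the pair functions, as in Kirkwood's superposition approximation \cite{Kirkwood}, and the dimension of order $\alpha$ is $D(\alpha)=3-\alpha C_{KY}$, where $C_{KY}\propto St^2$ is the Kaplan-Yorke codimension. The truncation comes with no error bound. The discarded cumulants grow with $N$ and with the time that the trajectories spend together, so they matter most where the clustering is strongest.

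In this Letter we keep all orders and obtain a formula for the correlation functions whose error is uniform over configurations. Every group of $k$ points contributes a power of its diameter, and log-normality is the contribution of $k=2$. The formula holds up to $N\sim 1/St$, where groups of all sizes contribute at the same order in $St$. It gives the dimensions $D(N)$ in that range and shows that no truncation at a finite $k$ is exact.

The relation between dimensions and the fluctuations of stretching goes back to Grassberger, Badii and Politi \cite{GBP}. For random flows it was derived by a scaling argument by Bec, Gawedzki and Horvai \cite{BGH}, who also found the overall degree of homogeneity of the correlation functions in the two-dimensional Kraichnan model. Our Eq.~(\ref{zeta}) is a three-dimensional form of their relation and is not claimed as new. The steady state density and the two-point motion in stochastic flows were studied rigorously in \cite{LeJan,BS,DS}. Later work gave series for $D(2)$ in white-noise flows \cite{GMW}, the effect of caustics on the dimensions in one dimension \cite{Meibohm}, and the zero-mode description of inertial-range scaling in compressible turbulence \cite{FM}. We know of no earlier result beyond log-normality that gives the dependence of the $N$-point functions on the configuration.

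Unlike the derivation of \cite{F1}, which is formal and addresses real turbulence, ours is a proof and needs a definite class of flows. We take the correlations of the flow to vanish beyond a finite distance and between successive time intervals. The statistics may be non-Gaussian and irreversible, and the Kubo number is arbitrary. We return to turbulence at the end.

We consider dilute spheres of radius $a$ and density $\rho_p$ in a fluid of density $\rho$ and kinematic viscosity $\nu$. At $St\ll 1$ they move with the velocity field \cite{Maxey,F1}
\begin{equation}
\bm v=\bm u+\mu\left[\partial_t\bm u+(\bm u\cdot\nabla)\bm u\right],\quad \nabla\cdot\bm v=-\mu\phi. \label{basic}
\end{equation}
Here $\bm u$ is the incompressible flow, $\mu=2a^2(\rho-\rho_p)/(9\nu\rho)$, and $\phi=\omega^2-s^2$ is the difference of the squared antisymmetric and symmetric parts of $\nabla\bm u$. Time is measured in units of the viscous time-scale, so that $|\mu|\sim St$. Bubbles have $\mu>0$ and heavy particles have $\mu<0$.

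Our assumptions are the following. The flow fills the three-dimensional space. The fields $\bm u$ and $\partial_t\bm u$, with three spatial derivatives, are bounded by a non-random constant. The flow is renewing \cite{ZRMS}: its pieces on successive time intervals of length $t_0$ are independent and identically distributed. The law of a piece is invariant under translations and rotations, and its restrictions to regions farther apart than some fixed distance are independent. Finally, the displacement of a tracer over an interval is not almost surely zero. Angular brackets denote the ensemble average. The positive constants $c$, $C$ and those in $O(\cdot)$ depend on the law of $\bm u$, but not on $\mu$, $N$ or the points.

Let $\bm q(t,\bm x)$ be the trajectory of $\bm v$ with $\bm q(0,\bm x)=\bm x$. One step back in time is the map $\bm x'=\bm q(-t_0,\bm x)=\bm x+\bm\xi(\bm x)$, and primes on positions, distances and angles refer to this step. Its Jacobian matrix $A(\bm x)$ obeys
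\begin{equation}
J\equiv\det A=e^{\mu\psi},\quad \psi(\bm x)=\int_{-t_0}^0\phi[t,\bm q(t,\bm x)]dt.
\end{equation}
The fields $\bm\xi$, $A$, $A^{-1}$, $\psi$ are bounded and Lipschitz in $\bm x$ and $\mu$. We choose the unit of length so that $|\bm\xi|\leq 1/2$ and these fields are independent on sets more than one unit apart. The density $n(T,\bm x)$ that evolves from $n=1$ in $T$ intervals is the product of $T$ factors $J$ along the backward trajectory. We study
\begin{equation}
G_N=\lim_{T\to\infty}\langle n(T,\bm x_1)\cdots n(T,\bm x_N)\rangle
\end{equation}
for distinct points. The existence of the limit is part of the result.

We need three elementary properties of the map. First, $\langle J\rangle=1$, by homogeneity and because a large ball is mapped to a set with asymptotically the same volume. Second, isotropy gives $\langle\bm\xi\rangle=0$, so two points at distance $r$ obey
\begin{equation}
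\langle r'^2\rangle-r^2=\langle|\bm\xi(\bm x_1)-\bm\xi(\bm x_2)|^2\rangle. \label{spread}
\end{equation}
At $\mu=0$ this is positive for every $r>0$. Otherwise $\bm\xi$ would take the same value along an arbitrarily long chain of points, so it would be independent of itself and hence zero. In the same way $\langle|A\bm e|^2\rangle>1$ for a unit vector $\bm e$, so $A$ is not almost surely orthogonal. Third, for an orthonormal frame $\bm e_i$ and $\mu=0$,
\begin{equation}
\lambda\equiv\langle\ln|A\bm e_1|\rangle>0,\quad \langle\ln|A\bm e_1\times A\bm e_2|\rangle<2\lambda. \label{chaos}
\end{equation}
Indeed $|A\bm e_1\times A\bm e_2|\leq|A\bm e_1||A\bm e_2|$. Almost sure equality would mean, by isotropy, that $A$ preserves all right angles, and then $\det A=1$ would make it orthogonal. This gives the second inequality. The first follows from it and $|A\bm e_1\times A\bm e_2||A\bm e_3|\geq 1$. By isotropy the successive stretchings of a vector are independent, so $\lambda=|\lambda_3|t_0$, where $\lambda_3$ is the third Lyapunov exponent of tracers.

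We define the exponents $\zeta(\alpha)$ and their finite differences $b_k$ by
\begin{eqnarray}
&&\left\langle J^{\alpha}|A\bm e|^{-\zeta(\alpha)}\right\rangle=1, \label{zeta}\\
&&b_k=\sum_{j=0}^k(-1)^{k-j}\binom{k}{j}\zeta(j). \label{bk}
\end{eqnarray}
The root is chosen as follows. The function $\langle e^{\sigma\psi}|A\bm e|^{-z}\rangle$ is entire in $\sigma$ and $z$. At the origin it equals one and has the $z$-derivative $-\lambda+O(\mu)$. By the implicit function theorem it equals one on the graph of a bounded analytic function $z=Z_\mu(\sigma)$ with $Z_\mu(0)=0$, defined in a disc independent of $\mu$. We set $\zeta(\alpha)=Z_\mu(\alpha\mu)$. We have $Z_\mu=Z+O(\mu)$, where $Z\equiv Z_0$ depends on tracers only.

Since $\langle J\rangle=1$ and $\langle J^n\rangle\geq 1$, we have $\zeta(0)=\zeta(1)=0$ and $\zeta(n)\geq 0$ for integers $1\leq n\leq c/|\mu|$. Inverting Eq.~(\ref{bk}) gives
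\begin{equation}
\zeta(n)=\sum_{k=2}^n\binom{n}{k}b_k. \label{newton}
\end{equation}
A $k$th difference is an average of the $k$th derivative. Cauchy's estimate therefore gives
\begin{equation}
|b_k|\leq k!\,(C|\mu|)^k,\quad b_k=\mu^kZ^{(k)}(0)+O(\mu^{k+1}), \label{bsize}
\end{equation}
the first relation for all $k\leq c/|\mu|$ and the second at fixed $k$.

We can now state the main result. Let $r_{ij}=|\bm x_i-\bm x_j|$, let $d_S$ be the diameter of a subset $S$ of the points, and put $\ell(r)=\max[0,\ln(1/r)]$. If $\delta\equiv N|\mu|\leq c$, then for all configurations
\begin{eqnarray}
\ln G_N&=&\sum_{i<j}\ln G_2(r_{ij})+\sum_{|S|\geq 3}b_{|S|}\,\ell(d_S)+O(\delta^3),\nonumber\\
\ln G_2(r)&=&b_2\,\ell(r)+O(\mu^2). \label{central}
\end{eqnarray}
Replacing the unit of length in $\ell$ by another fixed scale, such as the Kolmogorov scale, changes only the constants in the errors.

The picture behind Eq.~(\ref{central}) is that $n$ close points, followed back in time, line up and share the same compression and stretching. By Eq.~(\ref{zeta}) they contribute the power $\zeta(n)$ of the range of scales that they cross together. The group then breaks up and its parts continue independently. The proof shows that the total time during which this picture fails is bounded, whatever the initial configuration.

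We compare $G_N$ with the trial function
\begin{equation}
H=\prod_{i<j}p(r_{ij})\prod_{|S|\geq 3}e^{b_{|S|}\ell(d_S)},\quad p=e^{b_2\ell+h}.
\end{equation}
We fix a sufficiently small $\gamma\in(0,1)$ and require that $h=O(\mu^2)$ and
\begin{eqnarray}
&&h(r)=h_0+O(\mu^2r^{\gamma}),\quad r\leq 1,\nonumber\\
&&p(r)=1+p_\infty/r+O(\mu^2r^{-3}),\quad r\geq 1, \label{adm}
\end{eqnarray}
with constants $h_0$ and $p_\infty$ of order $\mu^2$. We shall use first $h=0$ and then $p=G_2$. We introduce the weight of one step and the weighted average,
\begin{eqnarray}
&&W=\frac{H(\bm x_1',\ldots,\bm x_N')}{H(\bm x_1,\ldots,\bm x_N)}\prod_iJ(\bm x_i),\nonumber\\
&&V=\ln\langle W\rangle,\quad \langle Y\rangle_W=\langle WY\rangle/\langle W\rangle.
\end{eqnarray}
An exact steady state would have $V=0$.

To measure the failure of the picture, we assign to a pair at distance $r$ the number $\epsilon(r)=\min(r^\gamma,r^{-5/2})$. To an ordered triple of diameter at most one we assign $\Theta=\theta^\gamma$, where $\theta$ is the sine of the angle at its first point. Larger triples have $\Theta=0$. Let $M_B$ be the sum of $\epsilon$ and $\Theta$ over the pairs and triples of a subset $B$. Let $M=\overline{\epsilon}+\overline{\Theta}$, where the bars are arithmetic means over all pairs or triples of the $N$ points ($\overline\Theta=0$ for $N=2$). We claim that, with $\bm\xi_i=\bm\xi(\bm x_i)$,
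\begin{equation}
|V|\leq C\delta^{j}M,\quad \frac1N\sum_i|\langle\bm\xi_i\rangle_W|^2\leq C\delta^2M, \label{onestep}
\end{equation}
where $j=2$ in general, and $j=3$ if $p$ obeys the exact pair equation
\begin{equation}
p(r)=\langle J(\bm x_1)J(\bm x_2)p(r')\rangle. \label{pair}
\end{equation}

To prove the claim we write $\ln W=\sum_Sy_S$. Here $y_S=\mu\psi(\bm x_i)$ for a single point, $y_S=\ln[p(r'_{ij})/p(r_{ij})]$ for a pair, and $y_S=b_{|S|}[\ell(d'_S)-\ell(d_S)]$ for larger sets. One step changes distances by bounded factors, so $|y_S|\leq|S|!\,(C|\mu|)^{|S|}$. Summation gives $W=1+O(\delta)$. For a subset $B$ of $k\geq 1$ points we introduce
\begin{eqnarray}
&&X(z)=\sum_{S\subset B}y_S\prod_{n\in S}z_n,\nonumber\\
&&F=\ln\langle e^X\rangle,\quad \bm F_i=\langle\bm\xi_ie^X\rangle/\langle e^X\rangle.
\end{eqnarray}
In the complex polydisc $|z_n|\leq z_*\equiv c/(k|\mu|)$ we have $|X|\leq 1/10$ if $c$ is small, so $F$ and $\bm F_i$ are analytic and bounded there. For small $\delta$ we have $z_*\geq 2$. We show that in the polydisc
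\begin{equation}
|F-F^0|\leq CM_B,\quad |\bm F_i|^2\leq CM_{B\cup\{i\}}, \label{ideal}
\end{equation}
where $F^0$ is analytic and vanishes at all the corners $z\in\{0,1\}^k$.

Let $m$ stand for $M_B$ or $M_{B\cup\{i\}}$, according to the inequality considered. If $m$ exceeds a small constant, Eq.~(\ref{ideal}) holds with $F^0=0$. Otherwise each distance in the set is either at most $m$ or larger than $4$, so the points split into distant clusters $K$ of diameter at most $m$. In each cluster we pick a point $\bm x_K$ and, unless it is a single point, a unit vector $\bm e_K$ along one of its pairs. Two pairs of a cluster are linked by at most two angles of triples, so all its pairs are parallel to $\pm\bm e_K$ up to $O(m)$. Hence all distances and diameters in $K$ are multiplied by $|A(\bm x_K)\bm e_K|[1+O(m)]$.

We define $X^0$ by replacing $y_S$ in $X$ with $\mu\psi(\bm x_K)$ for a single point of $K$, with $-b_{|S|}\ln|A(\bm x_K)\bm e_K|$ for a larger subset of $K$, and with zero if $S$ meets several clusters. At a corner that selects $n_K$ points of $K$, Eq.~(\ref{newton}) gives
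\begin{equation}
e^{X^0}=\prod_KJ(\bm x_K)^{n_K}|A(\bm x_K)\bm e_K|^{-\zeta(n_K)}.
\end{equation}
The factors are independent and have mean one. Thus $F^0\equiv\ln\langle e^{X^0}\rangle$ vanishes at the corners.

By Eq.~(\ref{adm}), each replacement has an error of at most $m|S|!\,(C|\mu|)^{|S|}$, except for pairs that join two clusters. For these, Taylor expansion gives $y_S=\bm k_{ij}\cdot(\bm\xi_i-\bm\xi_j)+O(\mu^2r_{ij}^{-3})$, with a non-random $\bm k_{ij}=O(\mu^2r_{ij}^{-2})$. Since $r_{ij}^{-5/2}\leq m$, we obtain
\begin{equation}
X=X^0+\sum_K\bm k_K\cdot\bm\xi(\bm x_K)+O(m),
\end{equation}
with non-random vectors obeying $\sum|\bm k_K|=O(m^{1/2})$. Now $\langle\bm\xi(\bm x_K)e^{X^0}\rangle=0$. Indeed, the average factorizes over the clusters, and the factor of $K$ is a vector invariant under all rotations that preserve the line of $\bm e_K$, including those that reverse it. Expanding the exponential, we find $\langle e^X\rangle=\langle e^{X^0}\rangle+O(m)$ and $\langle\bm\xi_ie^X\rangle=O(m^{1/2})$. This proves Eq.~(\ref{ideal}).

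Let $\Delta_BF$ be the alternating sum of $F$ over the corners, which is the integral of $\partial_1\cdots\partial_kF$ over the unit cube. We have $\Delta_BF^0=0$. Cauchy's estimate and $(z_*-1)^{-k}\leq k!\,(C|\mu|)^k$ then give
\begin{eqnarray}
&&|\Delta_BF|\leq k!\,(C|\mu|)^kM_B,\nonumber\\
&&|\Delta_B\bm F_i|\leq k!\,(C|\mu|)^kM_{B\cup\{i\}}^{1/2}. \label{diff}
\end{eqnarray}
The value at a corner depends only on the selected points, so inclusion-exclusion gives $V=\sum_B\Delta_BF$ and $\langle\bm\xi_i\rangle_W=\sum_B\Delta_B\bm F_i$, with sums over non-empty $B$. There are at most $N^k/k!$ subsets of size $k$, and the mean of $M_B$ over them is at most $k^3M$. They contribute at most $k^3(C\delta)^kM$ to $|V|$. The terms with $k=1$ vanish by $\langle J\rangle=1$, and those with $k=2$ vanish if Eq.~(\ref{pair}) holds. This proves the first of Eqs.~(\ref{onestep}). For the second, the Cauchy-Schwarz inequality gives
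\begin{equation}
|\langle\bm\xi_i\rangle_W|^2\leq C\delta\sum_B|B|!\,(C|\mu|)^{|B|}M_{B\cup\{i\}},\nonumber
\end{equation}
and the mean of $M_{B\cup\{i\}}$ over $i$ and over $B$ of size $k$ is at most $(k+1)^3M$.

Next we consider the Markov chain of $N$ points whose step has the law $\langle\cdot\rangle_W$, and denote its expectation by ${\rm E}$. We show that the sum of $M$ along its path has a bounded mean. For this we construct a bounded function $U(r)$ such that every pair obeys
\begin{equation}
\langle U(r')\rangle_W-U(r)\leq-c\,\epsilon(r)+C|\langle\bm\chi\rangle_W|^2, \label{drift}
\end{equation}
where $\bm\chi=\bm\xi_i-\bm\xi_j$ and $|\bm\chi|\leq 1$. At $r>2$ the unweighted law of $\bm\chi$ is isotropic, with $\langle\chi^2\rangle\geq c$. Using $\nabla^2r^{-1/2}=-r^{-5/2}/4$ and $W=1+O(\delta)$ we find
\begin{eqnarray}
\langle r'^{-1/2}\rangle_W-r^{-1/2}&\leq& r^{-3/2}|\langle\bm\chi\rangle_W|-\langle\chi^2\rangle r^{-5/2}/24\nonumber\\
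&&+C(\delta+r^{-1})r^{-5/2}.\nonumber
\end{eqnarray}
By Young's inequality, $r^{-1/2}$ obeys Eq.~(\ref{drift}) for $r\geq R$, with a large fixed $R$ and small $\delta$.

Below a small fixed $r_0$, Eq.~(\ref{chaos}) gives $\langle\ln(r'/r)\rangle_W\geq\lambda/2$. Then by Jensen's inequality
\begin{equation}
\langle r'^\gamma\rangle_W\geq(1+c)r^\gamma,\quad\langle r'^2\rangle_W\geq r^2. \label{repel}
\end{equation}
For $r_0\leq r\leq R$ and small $\delta$, Eq.~(\ref{spread}) and continuity give $\langle r'^2\rangle_W-r^2\geq c$. Thus $U_1=-r^\gamma-\Gamma_1r^2$ obeys Eq.~(\ref{drift}) for $r\leq R$ if $\Gamma_1$ is large. We set $U_2=U_1(R)+\Gamma_2(r^{-1/2}-R^{-1/2})$, with $\Gamma_2$ so large that $U_2-U_1$ decreases on $[R-1,R+1]$. We take $U=U_1$ for $r\leq R$ and $U=U_2$ beyond. On $[R-1,R+1]$ this is the smaller of the two functions, so steps across $R$ preserve the inequality. Hence Eq.~(\ref{drift}) holds for all $r$.

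The angles are controlled by the second of Eqs.~(\ref{chaos}). A triple of diameter $d\leq 1$, whose sides at the first point have the directions $\bm e$ and $\tilde{\bm e}$, obeys
\begin{equation}
\theta'\leq Q\theta+Cd,\quad Q=\frac{|A\bm e\times A\tilde{\bm e}|}{|\bm e\times\tilde{\bm e}||A\bm e||A\tilde{\bm e}|},
\end{equation}
where the first term is absent if $\theta=0$. Here $\ln Q$ is bounded and $\langle\ln Q\rangle\leq-c$. Therefore $\langle Q^\gamma\rangle_W\leq 1-c$ if $\gamma$, and then $\delta$, are small. Triples with $d>2$ have $\Theta'=0$, and those with $1<d\leq 2$ have $\Theta'\leq 1$. In all cases $\langle\Theta'\rangle_W-\Theta\leq-c\Theta+C\sum\epsilon$, with the sum over the three sides.

Combining this with Eqs.~(\ref{onestep}) and (\ref{drift}), we see that $\Phi=\overline U+c_1\overline\Theta$, with a small $c_1>0$, obeys $\langle\Phi'\rangle_W-\Phi\leq-cM$ for small $\delta$. The function $\Phi$ is bounded independently of $N$. Summing over the steps gives, for every initial configuration,
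\begin{equation}
I\equiv\sum_{t=0}^\infty M(t),\quad {\rm E}I\leq C,\quad {\rm E}I^n\leq n!\,C^n. \label{khas}
\end{equation}
The last bound is Khasminskii's argument \cite{Khasminskii}: one orders the $n$ times and applies the Markov property at each of them.

We can now compare $G_N$ with $H$. The independence of the steps gives the exact representation
\begin{equation}
\Big\langle\prod_in(T,\bm x_i)\Big\rangle=H(0)\,{\rm E}\left[\frac{\exp\sum_{t<T}V(t)}{H(T)}\right], \label{FK}
\end{equation}
where $V(t)$ and $H(t)$ are taken along the chain. Since $I$ is finite and the steps of $\ln r_{ij}$ are bounded, each $r_{ij}$ tends almost surely to zero or to infinity. The former is excluded by the positive mean step of $\ln r_{ij}$ below $r_0$ and the law of large numbers for martingales. Thus $H(T)\to 1$.

Moreover $1/H$ is bounded at fixed $N$. To see this we write
\begin{equation}
\sum_{|S|\geq 2}b_{|S|}\ell(d_S)=\int_0^1\frac{dr}{r}\sum_{|S|\geq 2,\ d_S<r}b_{|S|}.\nonumber
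\end{equation}
Unless some $r_{ij}$ lies in $[r,2r)$, the relation $r_{ij}<r$ is an equivalence. The inner sum is then $\sum_K\zeta(|K|)\geq 0$ over its classes. The exceptional $r$ have a bounded measure $dr/r$.

Dominated convergence in Eq.~(\ref{FK}) now gives $G_N=H\,{\rm E}\exp\sum_tV(t)$. By Eqs.~(\ref{onestep}), (\ref{khas}) and Jensen's inequality,
\begin{equation}
e^{-C\delta^j}\leq G_N/H\leq(1-C\delta^j)^{-1}. \label{compare}
\end{equation}
With $N=2$ and $h=0$ this is the second of Eqs.~(\ref{central}). The limit $T\to\infty$ of the one-step recursion also shows that $G_2$ obeys Eq.~(\ref{pair}). The first of Eqs.~(\ref{central}) will follow from Eq.~(\ref{compare}) with $j=3$ once we check that $p=G_2$ obeys Eq.~(\ref{adm}). For this check we use the chain with $N=2$ and $h=0$.

At $r>2$ we have $V=0$, and the weighted law of $\bm\chi$ is isotropic and independent of $r$. Averaging over its direction gives, for any function $Y$,
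\begin{equation}
\langle Y(r')/r'\rangle_W=\langle Y(r+\chi_1)\rangle_W/r.
\end{equation}
Here the component $\chi_1$ is uniform on $[-|\bm\chi|,|\bm\chi|]$ at given $|\bm\chi|$. The choice $Y=1$ shows that $1/r$ is a martingale until $r\leq 2$, so this region is reached with probability at most $2/r$. Hence $Y\equiv r(G_2-1)$ is $O(\mu^2)$, and it obeys $Y(r)=\langle Y(r+\chi_1)\rangle_W$.

Let $o(y)$ be the oscillation of $Y$ on $(y,\infty)$, for $y\geq 2$. The symmetric walk with steps $\chi_1$, started above $y+1$, almost surely enters $(y,y+1]$. So $o(y)$ equals the oscillation on that interval. The density of $\chi_1$ is at least $c$ near zero. Thus, for some fixed $n$, the $n$-step laws from two points at most one unit apart share a mass of at least $c$. It follows that $o(y+n)\leq(1-c)o(y)$. Then $Y=p_\infty+O(\mu^2e^{-cr})$, which gives the second of Eqs.~(\ref{adm}).

At small $r$ we put $y=\ln r$ and $\tilde Y(y)=r^{b_2}G_2(r)-1=O(\mu^2)$. By Eqs.~(\ref{onestep}) and (\ref{pair}),
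\begin{equation}
\tilde Y(y)=\langle\tilde Y(y')\rangle_W+O(\mu^2e^{\gamma y}). \label{smallr}
\end{equation}
The steps $y'-y$ are bounded by a constant $\Delta$, and their law has a component with density at least $c$ on a fixed interval. To see the latter, pick a non-orthogonal $A_0$ in the support of the law of $A$ at $\mu=0$, and a direction at which $\ln|A_0\bm e|$ has a non-zero gradient on the sphere. By isotropy the direction $\bm e$ of the pair may be taken uniformly random and independent of the flow. With probability at least $c$ the matrix $A$ is close to $A_0$. For small $r$ the step, as a function of $\bm e$, is then close to $\ln|A_0\bm e|$ together with its first derivatives. A change of variables near the chosen direction gives the bound on the density.

Let $\tilde o(y)$ be the oscillation of $\tilde Y$ on $(-\infty,y]$. A walk started below $y-\Delta$ almost surely enters $(y-\Delta,y]$. By Eq.~(\ref{repel}), the errors in Eq.~(\ref{smallr}) accumulated on the way have the mean $O(\mu^2e^{\gamma y})$. The $n$-step laws from points of this interval again share a fixed mass, so
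\begin{equation}
\tilde o(y)\leq(1-c)\,\tilde o(y+n\Delta)+C\mu^2e^{\gamma y}\nonumber
\end{equation}
for $y\leq-C$. Iteration gives $\tilde o(y)=O(\mu^2e^{\gamma_1y})$ with some $0<\gamma_1\leq\gamma$. This is the first of Eqs.~(\ref{adm}) with $\gamma_1$ in place of $\gamma$. Since Eq.~(\ref{compare}) holds for any sufficiently small exponent, the proof of Eq.~(\ref{central}) is complete.

We turn to the steady state density $n_s$ and its dimensions. The number $\ell(d_S)$ does not exceed the mean of $\ell(r_{ij})$ over the pairs of $S$. By Eq.~(\ref{bsize}),
\begin{equation}
\sum_{|S|\geq 2}|b_{|S|}|\,\ell(d_S)\leq C\delta^2\,\overline{\ell(r_{ij})}. \label{integr}
\end{equation}
By convexity, the exponential of the right-hand side is at most the mean over pairs of $\min(1,r_{ij})^{-C\delta^2}$, which is locally integrable. As in \cite{LeJan}, the mass that $n(T,\bm x)$ puts in a bounded region is a positive martingale in $T$. By Eq.~(\ref{FK}) its $N$th moment is bounded, so it converges almost surely and in the $N$th mean. This defines $n_s$ and shows that $G_N=\langle n_s(\bm x_1)\cdots n_s(\bm x_N)\rangle$.

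Let $m_l$ be the mass in a ball of radius $l\leq 1/2$ and let $n_l=3m_l/(4\pi l^3)$. Inside the ball $\ell(d_S)=\ln(1/2l)+\ell(d_S/2l)$. The first term produces the power $\zeta(N)$ by Eq.~(\ref{newton}), and the second is controlled by Eq.~(\ref{integr}) for the rescaled points. Averaging Eq.~(\ref{central}) over the ball, with Jensen's inequality for the lower bound, gives
\begin{equation}
\langle n_l^N\rangle=l^{-\zeta(N)}\left[1+O(\delta^2)\right].
\end{equation}
The same holds when one point is fixed at the center. Hence the dimensions \cite{HP}, defined as in \cite{F1} by $\langle m_l^{N-1}n_s\rangle\sim l^{(N-1)D(N)}$, are
\begin{equation}
D(N)=3-\frac{\zeta(N)}{N-1},\quad \zeta(N)=Z(N\mu)+O(\mu), \label{dims}
\end{equation}
for $2\leq N\leq c/|\mu|$.

Log-normality is the replacement of $Z$ by its quadratic term. Let $\kappa_{pq}$ be the joint cumulant of $p$ copies of $\psi$ and $q$ copies of $\ln|A\bm e|$ for tracers, divided by $t_0$. Then $\kappa_{10}=0$ and $\kappa_{01}=|\lambda_3|$, while $\kappa_{20}$ is the Lagrangian spectrum $E(0)$ of $\phi$ at zero frequency used in \cite{FFS,F1}. Solving $\sum\kappa_{pq}\sigma^p(-Z)^q/(p!q!)=0$ order by order, we find for $Z^{(k)}\equiv Z^{(k)}(0)$
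\begin{eqnarray}
|\lambda_3|Z^{(2)}&=&E(0),\nonumber\\
|\lambda_3|Z^{(3)}&=&\kappa_{30}-3\kappa_{11}Z^{(2)}, \label{coeff}\\
|\lambda_3|Z^{(4)}&=&\kappa_{40}-6\kappa_{21}Z^{(2)}+3\kappa_{02}[Z^{(2)}]^2-4\kappa_{11}Z^{(3)}.\nonumber
\end{eqnarray}

When $E(0)>0$ this sequence never terminates. Otherwise $Z$ would be a polynomial of degree at least two, and $\langle e^{\sigma\psi}|A\bm e|^{-Z(\sigma)}\rangle=1$ would hold for all real $\sigma$ by analyticity. But $\psi$ is bounded, while $\ln|A\bm e|$ takes both signs because $A$ preserves volume and is not almost surely orthogonal. So the average would diverge at large $\sigma$. Thus infinitely many $b_k$ have a non-zero leading term.

Differentiating Eq.~(\ref{zeta}) gives $\zeta'(1)=\langle J\ln J\rangle/\langle J\ln|A\bm e|\rangle$. The weight $J$ turns the average at a fixed final point into that at a fixed initial point. This ratio is therefore $\sum\lambda_i^+/\lambda_3^+$, where $\lambda_i^+$ are the Lyapunov exponents of the particles, and it equals $C_{KY}$ \cite{KY}. The fourth derivative of $\zeta$ is $O(\mu^4)$, so cubic interpolation at $\alpha=0,1,2,3$ gives $C_{KY}=b_2/2-b_3/6+O(\mu^4)$. At fixed $N$ we conclude that
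\begin{eqnarray}
D(N)&=&3-NC_{KY}-\frac{N(N-1)}{6}\,b_3+O(St^4),\nonumber\\
b_3&=&\mu^3\left[\frac{\kappa_{30}}{|\lambda_3|}-\frac{3\kappa_{11}E(0)}{\lambda_3^2}\right]+O(St^4). \label{cubic}
\end{eqnarray}
The first two terms are the result of \cite{F1}. The third is odd in $\mu$, so it has opposite signs for heavy particles and bubbles. Eliminating $b_3$ gives a relation that contains no property of the flow,
\begin{equation}
D(3)=3+3\left[D(2)-D_{KY}\right]+O(St^4), \label{free}
\end{equation}
where $D_{KY}=3-C_{KY}$.

An example shows that the cubic term does occur. On each interval take $\bm u=g(t/t_0)\bm u_0(\bm x)$, where $g$ is smooth, vanishes near the ends, and has the mean $g_1\neq 0$ and the mean square $g_2$. For small $t_0$ we have $\psi=t_0g_2\phi+O(t_0^2)$, and the average of $\ln|A\bm e|$ over $\bm e$ is $t_0^2g_1^2s^2/5+O(t_0^3)$. Here $\phi$ and $s^2$ refer to $\bm u_0$. Then Eq.~(\ref{coeff}) gives
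\begin{equation}
\frac{Z^{(3)}}{Z^{(2)}}=t_0g_2\left[\frac{\langle\phi^3\rangle}{\langle\phi^2\rangle}-\frac{3\langle\phi s^2\rangle}{\langle s^2\rangle}\right]+O(t_0^2).
\end{equation}
For Gaussian gradients, $s^2$ and $\omega^2$ are independent scaled chi-square variables with five and three degrees of freedom and equal means. In units of this mean, $\langle\phi^2\rangle=16/15$, $\langle\phi^3\rangle=128/225$ and $\langle\phi s^2\rangle=-2/5$. The bracket equals $26\langle s^2\rangle/15$.

Fields that meet our assumptions are obtained by placing randomly oriented compact eddies at those points of a Poisson process that have no close neighbor. Normalized sums of independent fields of this kind bring the bracket arbitrarily close to its Gaussian value. In these flows bubbles are more intermittent than log-normality predicts, and heavy particles are less so.

The main outcome is Eq.~(\ref{central}), which gives the correlation functions at all scales in terms of the pair function and the exponents $b_k$. For three points it says that $G_3/[G_2(r_{12})G_2(r_{13})G_2(r_{23})]$ is the power $-b_3$ of the longest side of a small triangle, up to a factor $1+O(St^3)$, whatever its shape. The proof concerns Eq.~(\ref{basic}), which has no caustics, and it gives the dimensions of integer order. It does not cover Navier-Stokes turbulence, which neither renews nor has bounded gradients. The coefficients $\kappa_{pq}$ keep their meaning there, as the long-time growth rates of the joint cumulants of $\int\phi\,dt$ and the logarithmic backward stretching along tracer paths. We conjecture that Eqs.~(\ref{central}), (\ref{cubic}) and (\ref{free}) hold in turbulence at the scales where caustics are negligible. Eq.~(\ref{free}) allows one to test this without measuring the flow.

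\end{document}
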